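\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nc}{\newcommand}
\nc{\DS}{\operatorname{DS}}
\nc{\Ind}{\operatorname{Ind}}
\nc{\Ker}{\operatorname{Ker}}
\nc{\ad}{\operatorname{ad}}
\nc{\atyp}{\operatorname{atyp}}
\nc{\Core}{\operatorname{Core}}
\nc{\rank}{\operatorname{rank}}
\nc{\fg}{\mathfrak g}
\nc{\fh}{\mathfrak h}
\nc{\fn}{\mathfrak n}
\nc{\fl}{\mathfrak l}
\nc{\fp}{\mathfrak p}
\nc{\fu}{\mathfrak u}
\nc{\ft}{\mathfrak t}
\nc{\fgl}{\mathfrak{gl}}
\nc{\fsl}{\mathfrak{sl}}
\nc{\osp}{\mathfrak{osp}}
\nc{\cU}{\mathcal U}
\nc{\cS}{\mathcal S}
\nc{\CO}{\mathcal O}
\nc{\CC}{\mathbb C}
\nc{\ZZ}{\mathbb Z}
\nc{\ol}{\overline}
\nc{\vareps}{\varepsilon}
\newenvironment{thm}{{\bf Theorem.\ }\em}{\par}
\newenvironment{lem}{{\bf Lemma.\ }\em}{\par}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}
\setcounter{section}{-1}

\title{DS-functors and cores via parabolic induction}
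\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorelik proved that, for an affine Lie superalgebra, the Duflo--Serganova functor attached to an iso-set of simple roots preserves the core of a block of the category $\CO$ and lowers its atypicality by the rank. We give a short proof of this theorem. We deduce it from a more precise fact: the highest weight of every simple subquotient of $\DS_x(N)$ is the restriction of a highest weight from the block of $N$. This fact needs only the PBW theorem and the K\"unneth formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $x$ be an odd element of a complex Lie superalgebra $\fg$, with $[x,x]=0$. Then $x$ acts on each $\fg$-module $N$ as a differential, and the cohomology
$$\DS_x(N):=\Ker_N x/xN$$
is a module over the Lie superalgebra $\fg_x:=\DS_x(\fg)$. Duflo and Serganova~\cite{DS} introduced this functor and found its effect on central characters for finite-dimensional Kac--Moody superalgebras; see also~\cite{GHSS}.

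In the affine case the centre of the enveloping algebra is too small to separate blocks. Gorelik~\cite{G1} therefore defined the atypicality and the core of a block of the category $\CO$ in terms of highest weights. Suppose that the support of $x$ is an iso-set consisting of simple roots and their negatives. Theorem 9.1 of~\cite{G1} states that
\begin{equation}\label{eqmain}
\atyp(L)=\atyp(N)-\rank x,\qquad \Core(L)=\Core(N)
\end{equation}
for every indecomposable $N\in\CO$ and every simple subquotient $L$ of $\DS_x(N)$. The second formula concerns the non-exceptional types, where cores are defined.

The only proof known to us is the one in~\cite{G1}. It reduces~(\ref{eqmain}) to the finite-dimensional result of~\cite{DS} by a minimal counterexample argument. The reduction requires local composition series in an auxiliary category, a multiplicity formula derived from Hinich's lemma, the behaviour of the Casimir operator under $\DS_x$, and the linkage principle for both $\fg$ and $\fg_x$.

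We prove~(\ref{eqmain}) directly. We induce from the small parabolic subalgebra whose Levi factor has only the roots $\pm\beta$, with $\beta$ in the support of $x$. The functor $\DS_x$ turns this subalgebra into a Borel subalgebra of $\fg_x$. Splitting induced modules into blocks, we show in Theorem~\ref{thmblock} that the highest weight of $L$ is the restriction of a weight from the block of $N$. The formulae~(\ref{eqmain}) can then be read off. Of the tools listed above we keep only the linkage principle for $\fg$, which is already needed to define $\atyp(N)$ and $\Core(N)$.

Several ingredients come from earlier work. The grading in~\ref{grading} is the one used in~\cite[Section 8]{G1}. Lemma~\ref{lemind} rests on an argument of~\cite{DS}, and it is proved for a different parabolic subalgebra in~\cite[7.3]{G1}. The module $P$ in~\ref{proofblock} is a parabolic version of the truncated projective modules of~\cite{BGG,RW,Br}. For finite-dimensional $\fg$, the behaviour of Verma modules under $\DS_x$ is studied in~\cite{CS}, and reductions of the category $\CO$ to $\fgl(1|1)$ appear in~\cite{H}.

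\subsection{Content of the paper}
Section~\ref{sectind} sets up the parabolic subalgebra and computes $\DS_x$ on induced modules. Section~\ref{sectblocks} contains the main argument. In Section~\ref{sectcores} we recall the definitions of the atypicality and the core, and obtain~(\ref{eqmain}) as Theorem~\ref{thmcore}. No result of~\cite{G1} is used in the proofs.

\subsection{Index of notation}
All modules are sums of their weight spaces, and all vectors are homogeneous for the parity. Simple modules are considered up to a change of parity.

\begin{center}
\begin{tabular}{ll}
$\Sigma$, $\delta$, iso-set, $S$, $r$, $\ol N$ & \ref{notation}\\
$\CO$, block, ``belongs to'' & \ref{blocks}\\
degree, $\fl$, $\fu^{\pm}$, $\fp$ & \ref{grading}\\
$\fh_x$, $\fn_x^{\pm}$, $\ol\lambda$, $\ol B$, $N[\nu]$ & \ref{gx}\\
$\atyp$, $\Core$ & \ref{cores}
\end{tabular}
\end{center}

\section{$\DS$-functor and induction}\label{sectind}
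From now on $\fg$ is an indecomposable symmetrizable affine Kac--Moody superalgebra, or $\fg=\fgl(m|n)^{(1)}$.

\subsection{Notation}\label{notation}
Fix a triangular decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$ with base $\Sigma$. We write $(-|-)$ for the invariant form on $\fh^*$ and $\delta$ for the minimal imaginary root. A root is real if it is not a multiple of $\delta$.

An \emph{iso-set} is a linearly independent set $S$ of odd real roots such that no sum of two elements of $S\cup(-S)$, equal or not, is an even root. Such roots are isotropic and mutually orthogonal. We fix an iso-set $S\subset\Sigma\cup(-\Sigma)$ of cardinality $r>0$ and an element with support $S$, that is,
$$x=\sum_{\beta\in S}x_\beta,\qquad x_\beta\in\fg_\beta\setminus\{0\}.$$
This is the setting of~\cite[8.3 and Section 9]{G1}. When $S$ contains roots of both signs, the iso-set property assumed there does not follow from $[x,x]=0$ alone, so we have stated it explicitly.

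For any space $N$ on which $x$ acts we abbreviate $\ol N:=\DS_x(N)$. The K\"unneth formula reads $\ol{N\otimes N'}=\ol N\otimes\ol{N'}$.

\subsection{Blocks}\label{blocks}
The category $\CO$ consists of the finitely generated $\fg$-modules on which $\fn^+$ acts locally finitely.\footnote{It is enough to ask this of the even part of $\fn^+$, as is done in~\cite{G1}. Indeed, in the loop realization the odd elements of large degree are sums of brackets of even elements of large degree with elements of a fixed finite-dimensional space. Hence each vector is killed by almost all positive root spaces, and the PBW theorem applies.}
Let $M(\lambda)$ and $L(\lambda)$ be the Verma module and the simple module of highest weight $\lambda$.

We say that a module \emph{belongs to} a set $B\subset\fh^*$ if all its simple subquotients have the form $L(\lambda)$ with $\lambda\in B$. There are no non-zero maps between modules which belong to disjoint sets. The \emph{blocks} are the parts of the finest partition of $\fh^*$ such that every indecomposable module in $\CO$ belongs to one part. Each block lies in a single coset of $\ZZ\Sigma$. A module of highest weight $\lambda$ is indecomposable, so it belongs to the block of $\lambda$.

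A module $P\in\CO$ has a finite-dimensional endomorphism algebra, so it is a finite direct sum of indecomposable modules. Thus for any union of blocks $B$ we have
\begin{equation}\label{eqsplit}
P=P_B\oplus P^B,
\end{equation}
where $P_B,P^B\in\CO$ belong to $B$ and to $\fh^*\setminus B$ respectively.

\subsection{The parabolic subalgebra}\label{grading}
Choose $h\in\fh$ on which the simple roots in $S\cup(-S)$ vanish and the other simple roots take the value $1$. By \emph{degree} we mean the eigenvalue of $h$. Write
$$\fg=\fu^-\oplus\fl\oplus\fu^+,\qquad \fp:=\fl\oplus\fu^+,$$
where the three summands are the parts of negative, zero and positive degree.

Every non-simple positive root is the sum of a simple root and a positive root. Since $S$ is an iso-set, it follows that the roots of degree zero are the elements of $S\cup(-S)$. In particular, $\delta(h)>0$. There are finitely many roots modulo $\ZZ\delta$, so $\fg$ is finite-dimensional in each degree.

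Moreover, $\fl$ is the sum of $\fh$ and a finite-dimensional odd space. By the PBW theorem, a module in $\CO$ is therefore finite-dimensional in each degree, and the real parts of its degrees are bounded above.

\subsection{The algebra $\fg_x$}\label{gx}
Let $\ft\subset\fh$ be the common kernel of the roots in $S$. It is central in $\fl$ and contains $h$. The operator $\ad x$ maps $\bigoplus_{\beta\in S}\fg_{-\beta}$ isomorphically onto the span of the coroots $h_\beta$, $\beta\in S$. It maps $\fh$ onto $\bigoplus_{\beta\in S}\fg_\beta$ with kernel $\ft$. Hence
$$\fh_x:=\ol{\fl}=\ft\Big/\sum_{\beta\in S}\CC h_\beta,\qquad \fh_x^*=S^\perp/\CC S.$$
Setting $\fn_x^\pm:=\ol{\fu^\pm}$ we get the triangular decomposition
$$\fg_x=\fn_x^-\oplus\fh_x\oplus\fn_x^+$$
induced by that of $\fg$. Note that $\fn_x^+$ raises degrees and $\fn_x^-$ lowers them.

Each $\lambda\in S^\perp$ defines a one-dimensional $\fp$-module $\CC_\lambda$. We denote by $\ol\lambda$ the class of $\lambda$ in $\fh_x^*$, and for $B\subset\fh^*$ we put
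$$\ol B:=\{\ol\lambda\mid\lambda\in B\cap S^\perp\}.$$
Let $N$ be a $\fg$-module and $\nu\in\fh_x^*$. Then $N[\nu]:=\bigoplus_{\ol\lambda=\nu}N_\lambda$ is a weight space for $\ft$, hence an $\fl$-submodule. Its cohomology is the weight space $\ol N_\nu$. If $N\in\CO$, the degrees of $\ol N$ are bounded above, so the simple subquotients of $\ol N$ are highest weight modules.

\subsection{Induction}
For a $\fp$-module $W$ we set $\Ind W:=\cU(\fg)\otimes_{\cU(\fp)}W$. This module lies in $\CO$ if $\dim W<\infty$.

\subsubsection{}\label{lemind}
\begin{lem}
The natural maps $\cU(\fn_x^\pm)\to\ol{\cU(\fu^\pm)}$ and
$$\cU(\fg_x)\otimes_{\cU(\fh_x\oplus\fn_x^+)}\ol W\longrightarrow\ol{\Ind W}$$
are bijective.
\end{lem}
\begin{proof}
Symmetrization identifies $\cU(\fu^\pm)$ with the symmetric algebra $\cS(\fu^\pm)$ and commutes with $\ad x$. A symmetric power is the image of the symmetrizing idempotent on a tensor power, so the K\"unneth formula gives $\ol{\cS(\fu^\pm)}=\cS(\fn_x^\pm)$. This proves the first claim.

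Since $x\in\fl$, the PBW decomposition $\Ind W=\cU(\fu^-)\otimes W$ is a tensor product of complexes. Its cohomology is $\cU(\fn_x^-)\otimes\ol W$, which proves the second claim.
\end{proof}

\section{$\DS$-functor and blocks}\label{sectblocks}
This section is devoted to the following result.

\subsection{}\label{thmblock}
\begin{thm}
Let $N\in\CO$ be an indecomposable module and let $B$ be its block. Then the highest weight of every simple subquotient of $\DS_x(N)$ lies in $\ol B$.
\end{thm}

\medskip
We first treat coinvariants and singular vectors.

\subsection{}\label{lemends}
\begin{lem}
Let $B$ be a union of blocks and let $N\in\CO$ belong to $B$. Then
\begin{enumerate}
\item all weights of $\ol N/\fn_x^-\ol N$ lie in $\ol B$;
\item all weights of $\{v\in\ol N\mid\fn_x^+v=0\}$ lie in $\ol B$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) we will not use finite generation of $N$, but only that $\fp$ acts on $N$ locally finitely. Take $\nu\in\fh_x^*\setminus\ol B$ and $v\in N[\nu]$ with $xv=0$. We must show that the class of $v$ lies in $\fn_x^-\ol N$. Put
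$$W:=\cU(\fp)v,\qquad W':=\fu^+W,\qquad P:=\Ind W,\qquad P':=\Ind W'\subset P.$$
The $\fp$-module $W$ is finite-dimensional. The degrees of $W'$ lie in $\nu(h)+\ZZ_{>0}$, and all weights of $W/W'$ lie in the class $\nu$, which does not meet $B$.

Inducing a composition series of $W/W'$, we filter $P/P'$ by highest weight modules whose highest weights are not in $B$. So $P/P'$ belongs to $\fh^*\setminus B$, and in the notation of~(\ref{eqsplit}) we get $P_B\subset P'$.

Let $w\in P_B$ be the component of $1\otimes v$. Then $w\in P'[\nu]$ and $xw=0$. The action map $P\to N$ kills $P^B$, so it sends $w$ to $v$. By Lemma~\ref{lemind} we have $\ol{P'}=\cU(\fn_x^-)\otimes\ol{W'}$, and $\nu$ is not a weight of $\ol{W'}$. Therefore the class of $w$ lies in $\fn_x^-\ol{P'}$, and the class of $v$ lies in $\fn_x^-\ol N$. This proves (i).

For (ii) we apply (i) to the restricted dual $N^*=\bigoplus_\lambda N_\lambda^*$, with the same $x$ and the opposite base $-\Sigma$. The Chevalley automorphism shows that $-B$ is a union of blocks for this base. The simple subquotients of $N^*$ are duals of those of $N$, so $N^*$ belongs to $-B$. By~\ref{grading}, the algebra $\fl\oplus\fu^-$ acts on $N^*$ locally finitely. Hence all weights of $\ol{N^*}/\fn_x^+\ol{N^*}$ lie in $-\ol B$. Since the spaces $N[\nu]$ are finite-dimensional, $\ol{N^*}$ is the restricted dual of $\ol N$. Thus $\ol{N^*}/\fn_x^+\ol{N^*}$ is the restricted dual of the space in (ii).
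\end{proof}

\subsection{Proof of Theorem~\ref{thmblock}}\label{proofblock}
Let $\Lambda$ be the coset of $\ZZ\Sigma$ which contains $B$, and put $B':=\Lambda\setminus B$. Let $L$ be a simple subquotient of $\ol N$ with highest weight $\nu$. Choose $v\in\ol N_\nu$ which represents the highest weight vector of $L$. Then $L$ is a quotient of $A:=\cU(\fg_x)v$.

\subsubsection{}\label{disjoint}
\emph{The sets $\ol B$ and $\ol{B'}$ are disjoint.}

Two weights in $\Lambda\cap S^\perp$ with the same class in $\fh_x^*$ differ by an element of $\ZZ\Sigma\cap\CC S=\ZZ S$. Take $\mu\in S^\perp$ and a simple root $\beta\in S\cup(-S)$. Applying $\fg_{-\beta}$ to the highest weight vector of $M(\mu)$ gives a non-zero singular vector, so $\mu$ and $\mu-\beta$ lie in one block. Therefore $\mu+\ZZ S$ lies in one block, and the claim follows.

\subsubsection{}
\emph{There is a module $P\in\CO$ with weights in $\Lambda$ and a surjection $\psi:\ol P\to A$.}

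Since $N[\nu]\ne0$, there is $\lambda\in\Lambda$ with $\ol\lambda=\nu$. We give $\CC_\lambda$ the parity of $v$. Choose $c>0$ such that all elements of $\cU(\fn_x^+)$ of degree greater than $c$ kill $v$. Consider the finite-dimensional $\fp$-module
$$W:=\bigl(\cU(\fu^+)/\cU(\fu^+)_{>c}\bigr)\otimes\CC_\lambda,$$
a quotient of $\cU(\fp)\otimes_{\cU(\fl)}\CC_\lambda$, and put $P:=\Ind W$. By Lemma~\ref{lemind}, the $\fg_x$-module $\ol P$ is induced from
$$\ol W=\bigl(\cU(\fn_x^+)/\cU(\fn_x^+)_{>c}\bigr)\otimes\CC_\nu.$$
In other words, $\ol P$ is generated by one vector of weight $\nu$, subject only to being killed by $\cU(\fn_x^+)_{>c}$. Sending this vector to $v$ defines $\psi$.

\subsubsection{}
Write $P=P_B\oplus P^B$ as in~(\ref{eqsplit}). The summand $P^B$ belongs to $B'$. Suppose that $Y:=\psi(\ol{P^B})\subset\ol N$ is non-zero, and let $\mu$ be a weight of $Y$ of maximal degree.

Then $\fn_x^+Y_\mu=0$, so $\mu\in\ol B$ by Lemma~\ref{lemends}(ii). On the other hand, $\mu$ is a weight of $Y/\fn_x^-Y$, so $\mu\in\ol{B'}$ by Lemma~\ref{lemends}(i) applied to $P^B$. This contradicts~\ref{disjoint}.

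Hence $Y=0$, and $L$ is a quotient of $\ol{P_B}$. Since $\nu$ is the weight of $L/\fn_x^-L$, Lemma~\ref{lemends}(i) applied to $P_B$ gives $\nu\in\ol B$.\qed

\section{$\DS$-functor and cores}\label{sectcores}
It remains to translate Theorem~\ref{thmblock} into the language of cores. Fix a Weyl vector $\rho$, so that $2(\rho|\alpha)=(\alpha|\alpha)$ for $\alpha\in\Sigma$. Note that $\rho\in S^\perp$.

\subsection{Root systems}\label{roots}
We recall what we need from the classification in~\cite{vdL}. In the \emph{exceptional} types $D(2|1;a)^{(1)}$, $G(3)^{(1)}$, $F(4)^{(1)}$, two orthogonal isotropic real roots coincide up to sign modulo $\ZZ\delta$. So an iso-set has at most one element.

In the other types there are \emph{coordinates} $\vareps_1,\dots,\vareps_m,\delta_1,\dots,\delta_n$. They are orthogonal to each other and to $\delta$, and $(\vareps_i|\vareps_i)=-(\delta_j|\delta_j)=1$. (For $\fsl(m|n)^{(1)}$ we regard $\fh^*$ as a subspace of the corresponding space for $\fgl(m|n)^{(1)}$.) Put $p:=2$ for the series $A^{(4)}$ and $D^{(2)}$, and $p:=1$ otherwise. Below, $e,e'$ are distinct coordinates and $s\in\ZZ$.
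\begin{itemize}
\item In type $A^{(1)}$, which includes $\fgl(m|n)^{(1)}$, the real roots are $e-e'+s\delta$.
\item In the remaining types all $\pm e\pm e'+ps\delta$ are roots, and every other real root has the form $\pm2e+ps\delta$ or $\pm e+s\delta$.
\end{itemize}
The isotropic real roots are those which involve one $\vareps_i$ and one $\delta_j$. If two of them share a coordinate and are not proportional, then their sum or their difference is an even root. Thus a set of isotropic real roots is an iso-set exactly when no two of its elements share a coordinate.

\subsection{Atypicality and cores}\label{cores}
The following definitions are those of~\cite[4.3, 4.11]{G1}. For $\eta\in\fh^*$, let $\atyp\eta$ be the largest cardinality of an iso-set orthogonal to $\eta$.

Let $\fg$ be non-exceptional and put $k:=(\eta|\delta)$. Let $\Gamma$ be the group of transformations of $\CC$ generated by $z\mapsto z+pk$ and, outside type $A^{(1)}$, by $z\mapsto-z$. Denote the $\Gamma$-orbit of $z$ by $[z]$ and set
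$$\Core(\eta):=\sum_{i=1}^m[(\eta|\vareps_i)]-\sum_{j=1}^n[(\eta|\delta_j)]\ \in\ \ZZ[\CC/\Gamma].$$
The positive and negative parts of this sum are the two multisets which form the core in~\cite{G1}. By~\ref{roots},
\begin{equation}\label{eqcancel}
\begin{gathered}
[(\eta|\vareps_i)]=[(\eta|\delta_j)]\ \text{ if and only if}\\
\eta\text{ is orthogonal to a root which involves }\vareps_i\text{ and }\delta_j.
\end{gathered}
\end{equation}
So $\atyp\eta$ is the number of pairs which cancel in $\Core(\eta)$, that is,
\begin{equation}\label{eqatyp}
\atyp\eta=m-(\text{the sum of the positive coefficients of }\Core(\eta)).
\end{equation}

\subsubsection{The linkage principle}\label{linkage}
\emph{If $\lambda$ and $\mu$ lie in one block, then $\lambda+\rho$ and $\mu+\rho$ are joined by a chain of the following moves and their inverses:}
\begin{itemize}
\item[(a)] $\eta\mapsto r_\alpha\eta$, where $r_\alpha$ is the reflection in a non-isotropic real root $\alpha$;
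\item[(b)] $\eta\mapsto\eta-\beta$, where $\beta$ is an isotropic real root and $(\eta|\beta)=0$;
\item[(c)] $\eta\mapsto\eta-\delta$.
\end{itemize}
This is a weak form of~\cite[Theorem 2]{KK} combined with~\cite[Theorem 4.2]{DGK}. For Kac--Moody superalgebras see~\cite[1.13]{GS2} and~\cite[Proposition 3.5.2]{G2}.

The algebra $\fgl(m|n)^{(1)}$ is not Kac--Moody, but it reduces to that case. The argument of~\cite{DGK} uses only the triangular decomposition and the duality, and allows us to assume that $L(\mu)$ is a subquotient of $M(\lambda)$. Restrict $M(\lambda)$ to $\fsl(m|n)[t^{\pm1}]+\fh$. The restriction is filtered by Verma modules with highest weights in $\lambda+\ZZ\delta$ over the Kac--Moody superalgebra with the same real roots. (For $m=n$ this superalgebra is the quotient by the ideal spanned by $\mathrm{Id}\,t^s$, $s\ne0$. For $m=n=1$ the quotient is not Kac--Moody, but its Verma modules are tensor products of two-dimensional $\fsl(1|1)$-modules and give only the moves (b).)

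\subsubsection{}\label{leminv}
\begin{lem}
The moves {\rm(a)--(c)} preserve $(\eta|\delta)$, $\atyp\eta$ and $\Core(\eta)$.
\end{lem}
\begin{proof}
All roots are orthogonal to $\delta$, so $(\eta|\delta)$ is preserved. In the exceptional types, $\atyp\eta$ only records whether $\eta$ is orthogonal to some isotropic real root. This property is preserved by (a) and (c), and it holds at both ends of (b).

In the other types it suffices, by~(\ref{eqatyp}), to consider the core. Modulo $p\ZZ\delta$, a reflection permutes the $\vareps_i$ among themselves and the $\delta_j$ among themselves, with possible changes of sign outside type $A^{(1)}$. This settles (a). The move (b) changes only the two terms of the core which correspond to $\beta$. By~(\ref{eqcancel}) these terms cancel both for $\eta$ and for $\eta-\beta$. The move (c) changes no term.
\end{proof}

For an indecomposable $N\in\CO$ we may thus set $\atyp(N):=\atyp(\lambda+\rho)$ and $\Core(N):=\Core(\lambda+\rho)$, with any $\lambda$ in the block of $N$.

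\subsection{The invariants for $\fg_x$}\label{rootsx}
Every root of $\fg_x$ is the class of a root of $\fg$ orthogonal to $S$. In the exceptional types it follows that $r=1$ and that $\fg_x$ has no isotropic real roots. So all its weights have atypicality $0$.

Let $\fg$ be non-exceptional. The set $S$ involves $r$ of the $\vareps_i$ and $r$ of the $\delta_j$; call the other coordinates \emph{free}. A real root $\alpha$ orthogonal to $S$ either lies in $\pm S+\ZZ\delta$ or involves only free coordinates. In the first case $\ol\alpha$ is a multiple of $\ol\delta$. In the second case $\fg[\ol\alpha]=\fg_\alpha$, and this space survives in $\fg_x$. So the real roots of $\fg_x$ are the real roots of $\fg$ in the free coordinates, and the definitions of~\ref{cores} apply to $\fg_x$ with these coordinates.

In all cases the defect, which is the largest cardinality of an iso-set, drops by $r$. Thus $\rank x=r$.

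For a simple $\fg_x$-module $L$ of highest weight $\nu$ we set
$$\atyp(L):=\atyp(\nu+\ol\rho),\qquad\Core(L):=\Core(\nu+\ol\rho).$$
In the exceptional types the shift by $\ol\rho$ plays no role. In the other types it is justified by the next lemma. As in~\cite[7.1.4]{G1}, the proof compares Casimir eigenvalues.

\subsubsection{}
\begin{lem}
Let $\fg$ be non-exceptional. Then $\ol\rho$ is a Weyl vector for $\fg_x$: one has $2(\ol\rho|\alpha)=(\alpha|\alpha)$ for every real simple root $\alpha$ of $\fg_x$.
\end{lem}
\begin{proof}
Since $\alpha\notin\CC\ol\delta$, there is $\mu\in S^\perp$ with $(\ol\mu|\alpha)=0$ and $(\mu+\rho|\delta)=0$. By Lemma~\ref{lemind}, $\ol{\Ind\CC_\mu}$ is the Verma module over $\fg_x$ of highest weight $\ol\mu$. It has a singular vector of weight $\ol\mu-\alpha$. By Theorem~\ref{thmblock}, the block of $\mu$ contains a weight $\mu'\in S^\perp$ with $\ol{\mu'}=\ol\mu-\alpha$. On the hyperplane $(\eta|\delta)=0$ the moves (a)--(c) preserve $(\eta|\eta)$. Hence $\ol\mu+\ol\rho-\alpha$ and $\ol\mu+\ol\rho$ have the same square, which is the assertion.
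\end{proof}

\subsubsection{Remark}
In~\cite{G1} the set $S$ lies in a finite part $\dot\fg$ of $\fg$, and Weyl vectors are normalized to restrict to $\dot\rho$, the signed half-sum of the positive roots of $\dot\fg$. If $\rho$ is normalized in this way, then so is $\ol\rho$. Indeed, for $a\in\ft\cap\dot\fg$ the number $2\dot\rho(a)$ is the supertrace of $\ad a$ on $\dot\fg\cap\fu^+$, and supertraces do not change on passing to cohomology. If $\fg_x$ has no real roots, the level of its Weyl vector is a matter of convention, and it is taken to be $(\rho|\delta)$ both here and in~\cite{G1}. So our invariants agree with those of~\cite{G1}.

\subsection{}\label{thmcore}
\begin{thm}
Let $\fg$ be an indecomposable symmetrizable affine Kac--Moody superalgebra or $\fgl(m|n)^{(1)}$. Let the support of $x$ be an iso-set contained in $\Sigma\cup(-\Sigma)$. If $N\in\CO$ is indecomposable and $L$ is a simple subquotient of $\DS_x(N)$, then
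\begin{enumerate}
\item $\atyp(L)=\atyp(N)-\rank x$;
\item $\Core(L)=\Core(N)$, provided that $\fg$ is not exceptional.
\end{enumerate}
\end{thm}
\begin{proof}
For $x=0$ there is nothing to prove, so let $r>0$. By Theorem~\ref{thmblock}, the highest weight of $L$ is $\ol\lambda$ for some $\lambda\in S^\perp$ in the block of $N$. Put $\eta:=\lambda+\rho\in S^\perp$. The invariants of $N$ are those of $\eta$, and the invariants of $L$ are those of $\ol\eta$.

If $\fg$ is exceptional, then $r=1$, $\atyp\eta=1$ and $\atyp\ol\eta=0$, which gives (i).

Otherwise, by~(\ref{eqcancel}), the two terms of $\Core(\eta)$ which correspond to any $\beta\in S$ cancel. What is left is the sum over the free coordinates, and this is $\Core(\ol\eta)$ because $(\ol\eta|\ol\delta)=(\eta|\delta)$. This proves (ii). Now (i) follows from~(\ref{eqatyp}), since $m$ is replaced by $m-r$ for $\fg_x$.
\end{proof}

\end{document}
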